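# A short elementary proof that large block designs can be nested

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ming, Feng and Zhang proved that if $k\ge 2\lambda+2$ and $v$ is large, then every $(v,k,\lambda)$-BIBD has a nesting. Their proof rests on a hypergraph matching theorem obtained by the Rödl nibble. We give a short self-contained proof in which each block, in an arbitrary order, makes one weighted random choice. The only tools are Markov's inequality and the union bound. The proof also shows that $v\ge(3k)^{6k}$ suffices.

## 1. Introduction

A *$(v,k,\lambda)$-BIBD* consists of a set $X$ of $v$ points and a collection of $k$-subsets of $X$, called blocks, such that every pair of points lies in exactly $\lambda$ blocks. Blocks may be repeated. A *nesting* assigns to each block $B$ a point $\phi(B)\in X\setminus B$ so that the enlarged blocks $B\cup\{\phi(B)\}$ form a $(v,k+1,\lambda+1)$-packing. That is, every pair of points lies in at most $\lambda+1$ of them.

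We reprove the main theorem of Ming, Feng and Zhang [9, Theorem 1.1].

**Theorem 1.** *Let $k$ and $\lambda$ be positive integers with $k\ge 2\lambda+2$. For all sufficiently large $v$, every $(v,k,\lambda)$-BIBD has a nesting.*

**Previous work.** Stinson [11] determined the orders for which some $(v,3,1)$-BIBD has a nesting. Buratti, Kreher and Stinson [3] did the same for $(v,4,1)$-BIBDs, and showed that a nesting requires $k\ge2\lambda+1$.

The only earlier proof of Theorem 1 that I know is the one in [9]. It encodes a nesting as a hypergraph matching and quotes a theorem of Delcourt and Postle [4], which builds on work of Pippenger and Spencer [10] and Kahn [8]. All of the difficulty lies in that theorem. Its proof in [4] is an iterated nibble that uses a Talagrand-type inequality, the Lovász Local Lemma, a regularisation lemma and a separate finishing lemma. Gould and Kelly [6] have since obtained sharper matching theorems, also by the nibble.

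**What is new.** We keep the natural encoding used in [9] and prove the required matching statement, Proposition 2, from scratch. The statement is a special case of the Delcourt–Postle theorem. The contribution is its proof, which consists of a one-pass process and two short lemmas and uses none of the machinery above.

Sections 2 and 3 contain the whole proof of Theorem 1 and quote no results. Section 4 gives by-products: an explicit bound on $v$, and the two Novák-type theorems of [9]. The separate results of [9] on the existence of perfectly nested designs are not considered here.

**Sources of the method.** From the online edge-colouring algorithms for graphs of Blikstad, Svensson, Vintan and Wajc [1, 2], I take two ideas. One is to rescale weights so that they are essentially preserved in expectation. The other is to control a reciprocal weight through a sum of other weights, each stopped at its own time. Similar rescaling goes back to Johansson [7]. The exponential moment calculation is the standard one behind Freedman's inequality [5].

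Two changes make these ideas give a short proof here. We normalise the probabilities at each step, so no blocks are left over for a second phase. We also give every *set* its own weight, so the only relation needed between weights follows from the union bound.

## 2. Nestings as disjoint choices

**Proposition 2.** *Fix positive integers $k,c$ and a real $0<\varepsilon<1/3$, and let $n$ be sufficiently large. Let $L_1,\dots,L_m$ be lists, each consisting of $n$ subsets of size $k$ of a set $U$, where $m+|U|\le n^3$. Call the entries of the lists options, and count them with multiplicity. Suppose that*

- *(a) each element of $U$ lies in at most $(1-3\varepsilon)n$ options in total;*
- *(b) each element of $U$ lies in at most $c$ options of any one list;*
- *(c) any two distinct elements of $U$ lie together in at most $c$ options in total.*

*Then there are pairwise disjoint options $e_1\in L_1,\dots,e_m\in L_m$.*

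**Proof of Theorem 1 from Proposition 2.** Let $U$ be the set of pairs of points and let $n=v-k$. Give each block $B$ the list of the $n$ stars
$$\big\{\{a,b\}:b\in B\big\},\qquad a\in X\setminus B.$$

A pair lies in one option of this list if $B$ contains exactly one of its two points, and in none otherwise. Each point lies in $\lambda(v-1)/(k-1)$ blocks, so the total number of options containing a given pair is
$$2\left(\frac{\lambda(v-1)}{k-1}-\lambda\right)=\frac{2\lambda}{k-1}\,n\le\Big(1-\frac1k\Big)n .$$
Two distinct pairs in a common star have the form $\{a,b\},\{a,b'\}$. The centre of the star must then be $a$, and its block must contain $b$ and $b'$, so there are at most $\lambda$ such options. Finally, $m+|U|\le v^2\le n^3$ for large $v$.

Proposition 2, with $c=\lambda$ and $\varepsilon=1/(3k)$, gives one star for each block, no two sharing a pair. Let $\phi(B)$ be the centre of the star chosen for $B$. Enlarging the blocks covers each pair at most once more, so $\phi$ is a nesting. ∎

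## 3. Proof of Proposition 2

Constants in $O(\cdot)$ depend only on $k,c,\varepsilon$. We write $x$ for the singleton $\{x\}$.

### The process

Give every set $f\subseteq U$ the initial weight $w_1(f)=1$. For $t=1,\dots,m$ in turn, put
$$Z_t=\sum_{e\in L_t}w_t(e)$$
and perform the following step.

- If $Z_t<(1-\varepsilon)n$, or if $w_t(x)>1/\varepsilon$ for some $x\in U$, *skip* the step: choose nothing and set $w_{t+1}=w_t$.
- Otherwise choose $e_t\in L_t$ at random, giving each option $e$ probability $w_t(e)/Z_t$. For each $f\subseteq U$, let
$$p_t(f)=\frac1{Z_t}\sum_{e\in L_t:\ e\cap f\ne\emptyset}w_t(e)$$
be the probability that this choice meets $f$, and set
$$w_{t+1}(f)=\begin{cases}0&\text{if } e_t \text{ meets } f,\\ (1+p_t(f))\,w_t(f)&\text{otherwise.}\end{cases}$$

A zero weight stays zero, so the chosen options are pairwise disjoint. It remains to show that, with positive probability, no step is skipped.

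Since $p_t(f\cup g)\le p_t(f)+p_t(g)$, we have $1+p_t(f\cup g)\le(1+p_t(f))(1+p_t(g))$. Induction on $t$ therefore gives
$$w_t(f\cup g)\le w_t(f)\,w_t(g)\qquad\text{for all } f,g\subseteq U. \tag{1}$$

For $x\in U$, define
$$Y_x=\sum_{t=1}^m\ \sum_{e\in L_t:\ x\in e}w_t(e\setminus x).$$

### A condition for success

**Lemma 3.** *If $Z_t\ge(1-\varepsilon)n$ for all $t$ and $Y_x\le(1-2\varepsilon)n$ for all $x$, then no step is skipped.*

*Proof.* We must show that $w_t(x)\le1/\varepsilon$ for all $t$ and $x$. We may assume $w_t(x)>0$. Then each unskipped step $s<t$ multiplies the weight of $x$ by $1+p_s(x)$, so by (1),
$$\frac1{w_s(x)}-\frac1{w_{s+1}(x)}\le\frac{p_s(x)}{w_s(x)}=\frac1{Z_s}\sum_{e\in L_s:\ x\in e}\frac{w_s(e)}{w_s(x)}\le\frac1{(1-\varepsilon)n}\sum_{e\in L_s:\ x\in e}w_s(e\setminus x).$$
Skipped steps do not change the weight. Summing over $s<t$ gives
$$1-\frac1{w_t(x)}\le\frac{Y_x}{(1-\varepsilon)n}\le\frac{1-2\varepsilon}{1-\varepsilon}\le1-\varepsilon,$$
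as required. ∎

### Sums of weights stay near their initial values

**Lemma 4.** *Fix sets $f_1,\dots,f_r\subseteq U$ of size at most $k$, where $r\le n$ and no element lies in $f_i$ for more than $c$ indices $i$. Fix times $t_1,\dots,t_r\in\{1,\dots,m\}$, and let $S=\sum_i w_{t_i}(f_i)$. Then*
$$\Pr\big(|S-r|>\varepsilon n\big)=O\big(\exp(-\varepsilon\sqrt n)\big).$$

*Proof.* Write $S-r=\sum_{t=1}^m\Delta_t$, where
$$\Delta_t=\sum_{i:\ t_i>t}\big(w_{t+1}(f_i)-w_t(f_i)\big).$$
Let $a_t$ be the number of pairs $(i,e)$ such that $e\in L_t$ meets $f_i$. These numbers are not random, and (a) gives $\sum_t a_t\le kn^2$.

Let $\mathbb E_t$ denote expectation conditional on the history before step $t$. This history determines whether step $t$ is skipped. Suppose it is not. By (1), every set of size at most $k$ then has weight at most $\varepsilon^{-k}$, so each option of $L_t$ is chosen with probability $O(1/n)$. By (b), at most $kc$ of these options meet any one $f_i$. Hence
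$$p_t(f_i)=O(1/n),\qquad \sum_i p_t(f_i)=O(a_t/n). \tag{2}$$

Write $w=w_t(f_i)$ and $p=p_t(f_i)$. The weight of $f_i$ changes by $-w$ with probability $p$, and by $pw$ otherwise. This change has mean $-p^2w$ and mean absolute value at most $2pw$. Moreover, $e_t$ meets at most $kc$ of the sets $f_i$. Each of these loses $O(1)$, and each of the at most $n$ others gains $O(1/n)$. Together with (2), these facts give
$$|\Delta_t|=O(1),\qquad |\mathbb E_t\Delta_t|=O(a_t/n^2),\qquad \mathbb E_t\Delta_t^2=O(\mathbb E_t|\Delta_t|)=O(a_t/n). \tag{3}$$

Let $\theta=\pm n^{-1/2}$, so that $|\theta\Delta_t|\le1$ for large $n$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, there is a constant $C=C(k,c,\varepsilon)$ such that
$$\mathbb E_t\exp(\theta\Delta_t)\le1+Ca_t/n^2 .$$
This also holds if step $t$ is skipped, because then $\Delta_t=0$. Taking conditional expectations successively, we get
$$\mathbb E\exp\big(\theta(S-r)\big)\le\prod_t\big(1+Ca_t/n^2\big)\le\exp(Ck).$$
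Markov's inequality, applied for both signs of $\theta$, proves the lemma. ∎

### Conclusion

By (b), Lemma 4 applies to each $Z_t$, with $r=n$. By (a) and (c), it applies to each $Y_x$, with $r\le(1-3\varepsilon)n$. There are at most $n^3$ such sums. So the hypotheses of Lemma 3 fail with probability $O\big(n^3\exp(-\varepsilon\sqrt n)\big)$, which is less than $1$ for large $n$. This proves Proposition 2, and with it Theorem 1. ∎

## 4. By-products

### 4.1. An explicit bound

**Corollary 5.** *Theorem 1 holds for all $v\ge(3k)^{6k}$.*

*Proof.* We record the constants in Lemma 4. Put $K=\varepsilon^{-k}$, $M=2kK^2$ and $u_t=2K^2a_t/n$, so that $\sum_tu_t\le Mn$. In an unskipped step each option has probability at most $2K/n$. Thus $p_t(f_i)\le2kcK/n$ and $\sum_ip_t(f_i)w_t(f_i)\le u_t$, and (3) becomes
$$|\Delta_t|\le cM,\qquad|\mathbb E_t\Delta_t|\le cMu_t/n,\qquad\mathbb E_t\Delta_t^2\le2cMu_t .$$
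For $1/n\le|\theta|\le1/(cM)$, the same calculation now gives
$$\mathbb E\exp\big(\theta(S-r)\big)\le\exp(3cM^2\theta^2n).$$

Let $A=12cM^2/\varepsilon^2=48ck^2\varepsilon^{-4k-2}$. In place of the size assumptions of Proposition 2, suppose only that
$$n>A\ln(m+|U|). \tag{4}$$
Then $\theta=\pm\varepsilon/(6cM^2)$ lies in the permitted range, and Markov's inequality bounds each of the two tails in Lemma 4 by $\exp(-n/A)$. Lemma 3 needs only one tail for each of the $m+|U|$ sums, so (4) suffices for Proposition 2.

In Section 2 we have $k\ge4$, $c=\lambda\le k/2$ and $\varepsilon=1/(3k)$, so $A\le(3k)^{4k+5}$. For $v\ge(3k)^{6k}$ we also have $n\ge v/2$, $m+|U|\le v^2$, and
$$\frac v{\ln v}\ge\frac{(3k)^{6k}}{6k\ln(3k)}\ge(3k)^{6k-2}\ge(3k)^{4k+6}>4A .$$
Hence (4) holds. ∎

### 4.2. The Novák-type theorems

Proposition 2 also replaces the other two uses of the Delcourt–Postle theorem in [9], with essentially the same encodings. In both we take $\varepsilon=1/(3k)$. The condition $m+|U|\le n^3$ holds because $m+|U|=O(n)$.

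A *$(G,k,\lambda)$-difference family* is a collection of $k$-subsets of an abelian group $G$, called base blocks, whose internal differences cover each nonzero element exactly $\lambda$ times. The next statement contains [9, Theorem 1.4], where the number of elements of order two is assumed to be bounded.

**Corollary 6.** *Fix $k\ge2\lambda+2$. Let $G$ be an abelian group of sufficiently large order $v$ in which $2a=0$ has at most $v/k^4$ solutions. Then the base blocks of any $(G,k,\lambda)$-difference family can be translated so that the resulting blocks and their negatives are pairwise disjoint.*

*Proof.* There are $m=\lambda(v-1)/(k(k-1))$ base blocks. Let $U=\{\{x,-x\}:x\in G\}$. A translate $B+a$ meets its negative only if $2a=-b-b'$ for some $b,b'\in B$. This excludes at most $v/k^2$ values of $a$. For each base block $B$, take $n=\lceil(1-k^{-2})v\rceil$ other values of $a$, and list the images of the sets $B+a$ in $U$. These images have size $k$.

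Each element of $U$ lies in at most $2k$ options per list. In total it therefore lies in at most
$$2km\le\Big(1-\frac1{k-1}\Big)v\le\Big(1-\frac1k\Big)n$$
options. Two distinct group elements lie together in $B+a$ for exactly $\lambda$ pairs $(B,a)$, so two distinct elements of $U$ lie together in at most $4\lambda\le2k$ options. Apply Proposition 2 with $c=2k$. ∎

A BIBD on $\mathbb Z_v$ is *cyclic* if its collection of blocks is invariant under translation. The following is [9, Theorem 1.7].

**Corollary 7.** *Fix $k\ge\lambda+2$. In every cyclic $(v,k,\lambda)$-BIBD with $v$ sufficiently large, one can choose pairwise disjoint blocks, one from each orbit.*

*Proof.* Let $B_1,\dots,B_m$ represent the orbits, counted with multiplicity. Take $U=\mathbb Z_v$, $n=v$ and $L_t=(B_t+a)_{a\in\mathbb Z_v}$. Each point lies in exactly $k$ options per list. A block is a union of cosets of its stabiliser, so the stabiliser has some order $d\le k$, and the block appears $d$ times in its list. Thus (b) and (c) hold with $c=k\lambda$.

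An orbit with $d>1$ contains a block through $0$ and $v/d$, so there are at most $k\lambda$ such orbits. There are at most $\lambda(v-1)/(k(k-1))$ orbits with $d=1$. For large $v$, each point therefore lies in
$$km\le\frac{\lambda v}{k-1}+k^2\lambda\le\Big(1-\frac1k\Big)v$$
options. Apply Proposition 2. ∎
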